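\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{citedtheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\piet}{\pi_1^{\text{\'et}}}

\title[A multiquadratic surface with infinite fundamental group]{A multiquadratic arithmetic surface with an infinite \'etale fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

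\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chenal and of Keller--Pagano: a proper regular arithmetic surface with a section over $\Z$ can have an \'etale fundamental group with an infinite pro-$2$ quotient. Our surface is a model of $\Q(\sqrt{x-1},\dots,\sqrt{x-N})$ for large $N$. The Golod--Shafarevich condition is checked by counting curves and crossing points on a blow-up of $\PP^1_\Z$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main theorem}
This article gives a new proof of the following result of \cite{Chenal} and \cite{KP}.

\begin{theorem}\label{main}
There is a proper, regular, integral arithmetic surface $X$ for which $X\to\Spec\Z$ has a section and the maximal pro-$2$ quotient $\piet(X)^{(2)}$ is infinite.
\end{theorem}

Here an arithmetic surface is a separated flat $\Z$-scheme of finite type and of relative dimension $1$. Base points are omitted from the notation.

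\subsection{Some context}
Bost and Charles proved that several classes of arithmetic surfaces have finite fundamental groups. They pointed out that no regular arithmetic surface with a section over $\Z$ was known to have an infinite one \cite[Section 9.3.4]{BC}. The first examples were found independently by Chenal \cite{Chenal} and by Keller and Pagano \cite{KP}. Both papers start from a hyperelliptic curve of genus $g$ whose branch points are integers of size $O(g)$. Such a curve has $O(g/\log g)$ bad primes. This leads to a group with $g$ generators and $O(g^2/\log g)$ relations, to which the Golod--Shafarevich theorem applies. We rely on the same saving of a logarithm.

Chenal's proof is the shorter of the two. He constructs a totally degenerate semistable model at $2$, specializes the geometric fundamental group, and takes coinvariants under the Galois group of $\Q$. Abhyankar's lemma extends the resulting tower over a non-proper surface. To reach a proper one, he makes the remaining inertia finite with Vinberg's weighted criterion, and then removes it by a further finite cover.

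None of these steps occurs below. We blow up $\PP^1_\Z$ until the sections $x=1,\dots,N$ are disjoint, and normalize in the field generated by the $\sqrt{x-a}$. The only thing to check about the ramification of this cover is that its inertia groups have rank bounded independently of $N$. At the prime $2$ this is a pigeonhole argument modulo $4$. One cohomological estimate then treats all primes at once and gives a proper surface directly.

\subsection{Related results}
The closest earlier argument is that of Keller and Pagano. They also take consecutive integers as branch points, and the following strategy is theirs: build the tower above a multiquadratic cover which is allowed to ramify, and apply the Golod--Shafarevich inequality to the Galois group over the base of that cover. Their base is a model of a hyperelliptic curve. They construct an explicit regular model of the cover and describe the bad fibers. They then use \'etale cohomology to bound the obstructions to realizing central extensions, first over $\Q$ and afterwards integrally. Their work also gives explicit constants and a theorem on conductors, which we do not pursue.

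What we add is that, over a blow-up of $\PP^1_\Z$, the number of relations can be bounded from the inertia groups alone. In particular, we never need to know the fibers or the singularities of the cover. The tool is Grothendieck's pair of spectral sequences for equivariant cohomology \cite[Chapter V]{Tohoku}; see \cite{Morin} for a use of equivariant \'etale cohomology over number rings. Blowing up the multiple points of an arrangement before forming a Kummer cover is familiar from Hirzebruch's work on complex surfaces \cite{Hirzebruch}.

\subsection{Organization of the article}
Section \ref{review} collects classical facts. Section \ref{criterion} contains the main point, a criterion for a multiquadratic cover to have an infinite fundamental group. Section \ref{explicit} verifies the criterion for our cover, and Section \ref{proper} deduces Theorem \ref{main}.

\section{A brief review of the classical tools}\label{review}

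Cohomology of schemes is \'etale cohomology, with coefficients in $\F_2$ unless others are indicated. The same convention on coefficients applies to groups. We write $h^i$ for $\dim_{\F_2}H^i$.

\subsection{The Golod--Shafarevich theorem}
We need the theorem of \cite{GS} only in its textbook form, with the constant of Gasch\"utz and Vinberg \cite[Chapter I, Appendix 2]{Serre}.

\begin{citedtheorem}[Golod--Shafarevich]
Every non-trivial finite $2$-group $G$ satisfies $h^2(G)>h^1(G)^2/4$.
\end{citedtheorem}

Recall also that $(\Z/2)^r$ has $h^1=r$ and $h^2=r(r+1)/2$.

\subsection{Inertia groups}\label{inertia}
Let $B$ be a regular integral arithmetic surface with function field $K$. Let $L/K$ be a finite abelian extension with group $A$, and let $Y$ be the normalization of $B$ in $L$, which is finite over $B$. The group $A$ acts transitively on the geometric fiber of $Y$ over a point $b\in B$. The common stabilizer of the points of this fiber is the inertia group $I_b$. For a subgroup $A'\subset A$, the normalization of $B$ in $L^{A'}$ is \'etale over $b$ if and only if $I_b\subset A'$ \cite[Exp.~V, \S\S1--2]{SGA1}.

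For a prime divisor $E\subset B$, let $I_E$ be the inertia group at its generic point. It is cyclic if the order of $A$ is invertible at that point, since the ramification is then tame.

By Zariski--Nagata purity \cite[Exp.~X, Th.~3.1]{SGA1}, the normalization of $B$ in a finite extension of $K$ is \'etale over $b$ if and only if it is \'etale over the generic point of every prime divisor through $b$. Applying this to all the fields $L^{A'}$ gives
\begin{equation}\label{purity}
I_b=\sum_{E\ni b}I_E .
\end{equation}

\subsection{Some cohomology groups}\label{groups}
We have $h^1(\Spec\Z)=0$ by Minkowski's theorem, and $h^1(\PP^1_{\F_p})=1$. On the spectrum of a finite field, a sheaf of $\F_2$-vector spaces with finite stalk $V$ has $h^0=h^1\le\dim V$. Finally,
\begin{equation}\label{finite}
h^2(\PP^1_\Z)<\infty .
\end{equation}
Indeed, the higher direct images of $\F_2$ under $\PP^1_\Z\to\Spec\Z$ are constructible \cite[Chapter VI, \S2]{MilneEC}, and constructible sheaves on $\Spec\Z$ have finite cohomology groups \cite[Chapter II, \S\S2--3]{MilneADT}.

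\section{A Golod--Shafarevich criterion for multiquadratic covers}\label{criterion}

\subsection{Small inertia and few relations}
Let $Y\to B$ be a ramified cover with group $(\Z/2)^N$. If the tower of \'etale $2$-covers of $Y$ stops, its last term $Z$ is Galois over $B$, with a group $G$ that needs at least $N$ generators. Because $H^1(Z)=0$, the group $H^2(G)$ embeds in the equivariant cohomology of $Z$, which can be computed on $B$. If the inertia groups are small, each component and each crossing point of the branch divisor contributes a bounded amount. So a branch divisor with far fewer than $N^2$ components and crossing points forces the tower to be infinite.

\subsection{The criterion}

\begin{proposition}\label{tower}
Let $B$ be a regular integral arithmetic surface with function field $K$. Let $L/K$ be a Galois extension with group $A\simeq(\Z/2)^N$, $N\ge1$, and let $Y$ be the normalization of $B$ in $L$. Suppose that $Y\to B$ is \'etale outside a reduced divisor $D$, and that for some integers $n,e\ge1$:
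\begin{enumerate}
\item $D$ has at most $n$ irreducible components, each isomorphic to $\Spec\Z$ or to some $\PP^1_{\F_p}$;
\item at most $n$ points lie on two components of $D$, and none lies on three;
\item $\dim_{\F_2}I_E\le e$ for every component $E$ of $D$;
\item $h^2(B)+18e^2n\le N^2/4$.
\end{enumerate}
Then $\piet(Y)^{(2)}$ is infinite.
\end{proposition}

\begin{proof}
Suppose that $\piet(Y)^{(2)}$ is finite. Let $Z\to Y$ be the corresponding connected \'etale Galois cover, with function field $M\subset\overline K$. Every $K$-automorphism of $\overline K$ induces an automorphism of $Y$, and so preserves $M$ by maximality. Thus $M/K$ is Galois, and $G:=\Gal(M/K)$ is a finite $2$-group acting on $Z$ over $B$. It surjects onto $A$, so $h^1(G)\ge N$, and the Golod--Shafarevich theorem gives
\begin{equation}\label{lower}
h^2(G)>N^2/4 .
\end{equation}
Moreover $H^1(Z)=0$. Otherwise $Z$ would have a connected \'etale double cover, and its Galois closure over $Y$ would be an \'etale cover of $2$-power degree larger than $Z$.

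\smallskip
\emph{Step 1: passing from $G$ to $B$.}
Let $\varphi:Z\to B$ be the projection. Then $\varphi_*\F_2$ is a sheaf of $G$-modules on $B$, and $H^j(B,\varphi_*\F_2)=H^j(Z)$ because $\varphi$ is finite. Let $\cK$ be the standard cochain complex of $G$ with values in this sheaf, so that $\cK^i=\prod_{G^i}\varphi_*\F_2$. Denote its cohomology sheaves by $\cH^j$. The two hypercohomology spectral sequences of $\cK$ are
\begin{align*}
{}'E_2^{i,j}&=H^i(G,H^j(Z))\ \Longrightarrow\ \mathbb H^{i+j}(B,\cK),\\
{}''E_2^{i,j}&=H^i(B,\cH^j)\ \Longrightarrow\ \mathbb H^{i+j}(B,\cK).
\end{align*}
Since ${}'E_2^{0,1}=0$, the term ${}'E_2^{2,0}=H^2(G)$ injects into $\mathbb H^2(B,\cK)$. The second spectral sequence now yields
\begin{equation}\label{upper}
h^2(G)\le h^2(B,\cH^0)+h^1(B,\cH^1)+h^0(B,\cH^2).
\end{equation}

\smallskip
\emph{Step 2: the sheaves $\cH^j$.}
Let $\bar b$ be a geometric point over $b\in B$. The stalk of $\varphi_*\F_2$ at $\bar b$ is the module of $\F_2$-valued functions on the fiber $Z_{\bar b}$. The points of this fiber form a transitive $G$-set $G/J$. As $\Gal(M/L)$ acts simply transitively on the geometric fibers of $Z\to Y$, the projection $G\to A$ maps $J$ isomorphically onto $I_b$. Shapiro's lemma gives
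\[
\cH^j_{\bar b}\simeq H^j(J)\simeq H^j(I_b).
\]

The projection $G\to A$ and the inclusion $\F_2\subset\varphi_*\F_2$ define a morphism from the constant sheaf with value $H^j(A)$ to $\cH^j$. On the stalk at $\bar b$ it is the restriction map $H^j(A)\to H^j(I_b)$. For $j=0$ this shows that $\cH^0=\F_2$. For every $j$, the restriction map is surjective, since $I_b$ is a direct factor of $A$, and its kernel depends only on $I_b$. Hence $\cH^j$ is a constant sheaf on any locally closed subscheme along which $I_b$ is constant.

Let $\Sigma$ be the set of points lying on two components of $D$. By \eqref{purity}, we have $I_b=0$ outside $D$, and $I_b=I_E$ on $E\setminus\Sigma$ for each component $E$ of $D$. Also $\dim I_b\le 2e$ everywhere. Therefore $\cH^1$ and $\cH^2$ are supported on $D$, are constant on each $E\setminus\Sigma$, and have stalks of dimension at most $e(2e+1)\le\kappa:=3e^2$.

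\smallskip
\emph{Step 3: counting.}
Let $\cF$ be $\cH^1$ or $\cH^2$, regarded as a sheaf on $D$. Let $V_E$ be its value on $E\setminus\Sigma$, and let $\cF_E$ be the extension by zero of $\cF|_{E\setminus\Sigma}$. Omitting direct images by closed immersions, we have exact sequences
\begin{gather*}
0\longrightarrow\bigoplus_E\cF_E\longrightarrow\cF\longrightarrow\cF|_\Sigma\longrightarrow0,\\
0\longrightarrow\cF_E\longrightarrow (V_E)_E\longrightarrow (V_E)_{E\cap\Sigma}\longrightarrow0,
\end{gather*}
where $V_W$ denotes the constant sheaf on $W$ with value $V$. The points of $\Sigma$ have finite residue fields, and $h^1(E)\le1$ by \S\ref{groups}. The long exact sequences and hypotheses (1) and (2) give
\begin{align*}
h^0(B,\cF)&\le\sum_E\kappa+\kappa\,|\Sigma|\le2\kappa n,\\
h^1(B,\cF)&\le\sum_E\kappa\bigl(1+|E\cap\Sigma|\bigr)+\kappa\,|\Sigma|\le4\kappa n .
\end{align*}
By \eqref{upper} and hypothesis (4), we get $h^2(G)\le h^2(B)+18e^2n\le N^2/4$. This contradicts \eqref{lower}.
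\end{proof}

\section{An explicit cover}\label{explicit}

For $N\ge3$, put
\begin{equation}\label{field}
K=\Q(x),\qquad L=K\bigl(\sqrt{x-1},\sqrt{x-2},\dots,\sqrt{x-N}\bigr).
\end{equation}
The elements $x-a$ are independent modulo squares, so $\Gal(L/K)\simeq(\Z/2)^N$. Let $\pi(N)$ be the number of primes $p\le N$. We shall apply Proposition \ref{tower} with
\[
n=3N\pi(N),\qquad e=32 .
\]

\subsection{Separating the branch points}\label{blowup}
Start with $\PP^1_\Z$ and its sections $x=1,\dots,N,\infty$. As long as two of these sections meet, blow up a point where they do, and replace the sections by their strict transforms. The section $\infty$ meets no other one and is never involved.

The process is described by the following induction. At the moment it appears, each vertical component over a prime $p$ is a copy of $\PP^1_{\F_p}$ with a chart
\begin{equation}\label{chart}
\Spec\Z_{(p)}[z],\qquad x=c+p^kz\qquad(c\in\Z,\ k\ge0).
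\end{equation}
The original fiber is the case $c=k=0$. A section $x=a$, with $1\le a\le N$, meets this component when $a\equiv c\pmod{p^k}$, and it does so at the point $z\equiv(a-c)/p^k\pmod p$. A second section $x=a'$ passes through this point exactly when $a'\equiv a\pmod{p^{k+1}}$. Blowing up the point creates the component with chart $x=a+p^{k+1}z'$.

The exceptional curves over $p$ thus correspond to the classes modulo $p^k$, $k\ge1$, which contain at least two of the integers $1,\dots,N$. Such a class has $p^k<N$. So the process ends with a proper regular integral surface $B$, and the fibers over primes $p>N$ are unchanged. For $p\le N$, the number of components of the fiber is at most
\[
\sum_{k\ge0,\ p^k<N}p^k<2N .
\]
At every stage each section meets a single component of each fiber. In particular, each center lies on a single vertical component. Each blow-up therefore adds one component and one double point to the fiber, and creates no triple point.

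Let $D\subset B$ be the union of the $N+1$ sections, which are now disjoint, and of the fibers over the primes $p\le N$. No point lies on three components of $D$. There are at most $N+1+2N\pi(N)\le n$ components. Over each $p\le N$ there are at most $2N-2$ crossings of two vertical components, and $N+1$ crossings involving a section. This makes at most $n$ crossings in all. Hypotheses (1) and (2) are satisfied.

\subsection{Bounding the inertia}
Let $Y$ be the normalization of $B$ in $L$. The functions $2,\,x-1,\dots,x-N$ are units on $B\setminus D$, so $Y\to B$ is \'etale there. The next lemma is hypothesis (3).

\begin{lemma}
Every component $E$ of $D$ satisfies $\dim_{\F_2}I_E\le32$.
\end{lemma}

\begin{proof}
If $E$ is not contained in the fiber over $2$, then $I_E$ is cyclic by \S\ref{inertia}. Otherwise, by \eqref{chart}, the local ring $R$ of $B$ at the generic point of $E$ is the localization of $\Z[z]$ at the prime ideal $(2)$, where $x=c+2^kz$. For $1\le a\le N$, write
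\[
x-a=2^{v_a}u_a ,
\]
where $u_a\in\Z[z]$ has degree $1$ and is not divisible by $2$. In particular $u_a\in R^\times$. The pair $(v_a\bmod2,\ u_a\bmod4)$ takes at most $2\cdot4^2=32$ values.

Suppose that $a\ne a'$ give the same pair. Then $u_a/u_{a'}=1+4w$ with $w\in R$, and
\[
K\bigl(\sqrt{x-a}/\sqrt{x-a'}\bigr)=K\bigl(\sqrt{1+4w}\bigr).
\]
This is the fraction field of $R[T]/(T^2+T-w)$, which is \'etale over $R$ because its discriminant $1+4w$ is a unit. Hence each element of $I_E$ multiplies $\sqrt{x-a}$ and $\sqrt{x-a'}$ by the same sign. An element of $I_E$ is therefore determined by at most $32$ signs.
\end{proof}

\subsection{The numerical condition}\label{numerical}
Let $\beta:B''\to B'$ be one of the blow-ups of \S\ref{blowup}. By proper base change \cite[Chapter VI, \S2]{MilneEC}, the stalks of $R^j\beta_*\F_2$ are the cohomology groups of the geometric fibers of $\beta$. So $\beta_*\F_2=\F_2$ and $R^1\beta_*\F_2=0$. The sheaf $R^2\beta_*\F_2$ is supported at the center, with stalk $H^2(\PP^1_{\overline{\F}_p})$ of dimension at most $1$. The Leray spectral sequence gives $h^2(B'')\le h^2(B')+1$.

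There are at most $n$ blow-ups, so $h^2(B)\le h^2(\PP^1_\Z)+n$. By \eqref{finite} and Chebyshev's estimate $\pi(N)=O(N/\log N)$,
\[
h^2(B)+18\cdot32^2\,n=O\bigl(N\pi(N)\bigr)=O\bigl(N^2/\log N\bigr),
\]
with absolute implied constants. Hypothesis (4) therefore holds for all sufficiently large $N$. For such $N$, Proposition \ref{tower} shows that $\piet(Y)^{(2)}$ is infinite.

\section{A proper regular example}\label{proper}

The surface $Y$ is already proper. It remains to resolve its singularities and to find a section. The following statement contains Theorem \ref{main}.

\begin{theorem}
For every sufficiently large $N$, the field $L$ of \eqref{field} is the function field of a proper, regular, integral arithmetic surface $X$ such that $X(\Z)\neq\emptyset$ and $\piet(X)^{(2)}$ is infinite.
\end{theorem}

\begin{proof}
Take $N$ and $Y$ as in \S\ref{numerical}. By Lipman's theorem \cite{Lipman}, every excellent normal integral scheme of dimension $2$ is the target of a proper birational morphism from a regular integral scheme. Let $X\to Y$ be such a morphism. Then $X$ is proper over $\Z$. It is integral with function field $L$, so it is flat of relative dimension $1$.

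A connected finite \'etale cover of the normal scheme $Y$ has a connected fiber over the generic point $\Spec L$. Its pullback to $X$ has the same fiber over $\Spec L$, and so is connected too. Thus $\piet(X)\to\piet(Y)$ is surjective, and $\piet(X)^{(2)}$ is infinite.

Finally, the binomial series defines an embedding of $L$ in $\Q((t))$:
\[
x\longmapsto t^{-2},\qquad \sqrt{x-a}\longmapsto t^{-1}(1-at^2)^{1/2}.
\]
By the valuative criterion of properness, the resulting $\Q((t))$-point of $X$ extends to a $\Q[[t]]$-point. Setting $t=0$ gives a $\Q$-point. By properness again, this point extends to a section $\Spec\Z\to X$.
\end{proof}

\end{document}
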